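\documentclass[12pt]{amsart}
\usepackage{amssymb,a4}

\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Gaps in the Barycentric Limit Spectrum]{Gaps in the Limiting Laplace Spectrum of Iterated Barycentric Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a finite simplicial complex of dimension $d$. Under iterated barycentric subdivision the eigenvalue distribution of its graph Laplacian tends to a measure $\mu_d$ which depends only on $d$. Knill, who proved this, observed that for $d\ge 2$ the derivative of the quantile function of $\mu_d$ appears to have a discrete or singular part. We show for every $d \ge 2$ that this function has infinitely many jumps and that they account for almost all of its growth. We also determine the function up to a bounded error and find the tail exponent of $\mu_d$. For $d=2$ we locate infinitely many gaps, compute the mass between them, and show that the support is an unbounded set of finite Lebesgue measure.
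\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{introduction}

This paper is about the eigenvalues
$$\lambda_1(\Delta)\le\cdots\le\lambda_N(\Delta)$$
of the graph Laplacian of a finite simplicial complex $\Delta$ with $N$ vertices, and about their behavior when $\Delta$ is subdivided repeatedly. The graph Laplacian is the diagonal matrix of vertex degrees minus the adjacency matrix of the $1$-skeleton. The barycentric subdivision $\sd\Delta$ has the nonempty faces of $\Delta$ as its vertices and their chains as its faces. We write $\Delta^{(n)}$ for the $n$th iterate.

The problem originates in a theorem of Knill \cite{KnillSpectrum,KnillUniversality}. It says that the uniform distribution on the eigenvalues of $\Delta^{(n)}$ converges weakly to a probability measure $\mu_d$ which depends only on $d=\dim\Delta$. Equivalently, the ordered list of eigenvalues, rescaled to the unit interval, converges almost everywhere to the quantile function
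$$F_d(x):=\inf\{\lambda : \mu_d([0,\lambda])\ge x\},\qquad 0<x<1 .$$
One has $F_1(x)=4\sin^2(\pi x/2)$. For $d\ge2$ the function was left unidentified in \cite{KnillSpectrum}, where computations suggested that its derivative has a discrete or singular part. The atoms of the derivative are the jumps of $F_d$. They correspond to the \emph{gaps} of $\mu_d$, by which we mean the bounded components of the complement of its support. We prove that there are infinitely many of them in every dimension $d\ge 2$.

Universal limits of this kind are known for the zeros of $f$-polynomials by work of Brenti and Welker \cite{BrentiWelker}, and for top-dimensional Laplacians by work of M\"arte \cite{Maerte}, who also computed the limit for cone subdivision. For barycentric subdivision we know of no earlier proof that $\mu_d$ has a gap.

Our first result compares the eigenvalues with the vertex degrees, which we denote in increasing order by $\delta_1(\Delta)\le\cdots\le\delta_N(\Delta)$. For general graphs there are lower bounds of Grone and Merris \cite{GroneMerris} and of Brouwer and Haemers \cite{BrouwerHaemers}, and the upper bound $\lambda_i\le\delta_i+\delta_{i-1}$ of Knill \cite{KnillBounds}. The complete bipartite graphs show that $\lambda_i-\delta_i$ is not bounded in general. In fixed dimension, one subdivision makes it bounded.

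\begin{theorem}\label{degrees}
Let $\Delta$ be a finite simplicial complex of dimension at most $d$. Then for all $i$
$$|\lambda_i(\sd\Delta)-\delta_i(\sd\Delta)|\le 2^{d+3}.$$
\end{theorem}

For the limit we need the exponent
$$\gamma_d:=\frac{\log\,(d+1)!}{\log d!},\qquad d\ge2 .$$
Throughout, the constants implied by $O(\cdot)$ and $\asymp$ depend only on $d$.

\begin{theorem}\label{limit}
Let $d\ge2$. There is a probability measure $\nu_d$ on the positive integers, given explicitly in \eqref{nu}, whose quantile function we denote by $G_d$, such that:
\begin{itemize}
\item[(i)] $|F_d(x)-G_d(x)|\le 2^{d+3}$ for $0<x<1$.
\item[(ii)] $\nu_d([\Lambda,\infty))\asymp\Lambda^{-\gamma_d}$ for $\Lambda\ge2$.
\item[(iii)] For $\Lambda\ge2$ the support of $\nu_d$ has $O(\log^{d-2}\Lambda)$ points in $[\Lambda,2\Lambda]$.
\end{itemize}
\end{theorem}

This confirms Knill's observation in a strong form.

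\begin{corollary}\label{gaps}
Let $d\ge2$.
\begin{itemize}
\item[(i)] We have $F_d(x)\asymp(1-x)^{-1/\gamma_d}$ as $x\to1$. For $p>0$ the $p$th moment of $\mu_d$ is finite if and only if $p<\gamma_d$.
\item[(ii)] For $\Lambda\ge 2$ the set $\supp\mu_d\cap[0,\Lambda]$ has Lebesgue measure $O(\log^{d-1}\Lambda)$.
\item[(iii)] As $x\to1$, the jumps of $F_d$ in $(0,x)$ add up to
$$F_d(x)-O\Big(\log^{d-1}\frac1{1-x}\Big).$$
\end{itemize}
In particular, $\mu_d$ has infinitely many gaps, and their lengths are unbounded.
\end{corollary}

\begin{proof}
Assertion (i) follows from parts (i) and (ii) of Theorem \ref{limit}. The support of $\mu_d$ is the closure of the range of $F_d$, so it lies within distance $2^{d+3}$ of $\supp\nu_d$. Summing Theorem \ref{limit}(iii) over dyadic intervals gives (ii). The jumps in $(0,x)$ are the lengths of the gaps between $\min\supp\mu_d$ and $F_d(x)$. Hence (iii) follows from (i) and (ii). Finally, the support is unbounded, and its part in $[0,\Lambda]$ is covered by $O(\log^{d-1}\Lambda)$ intervals of bounded length. This forces arbitrarily long gaps.
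\end{proof}

For $d\ge3$ we have $\gamma_d<2$, so $\mu_d$ has infinite variance. For $d=2$ we can be much more precise. Let
$$\mathcal D:=\{4\cdot2^k,\ 6\cdot 2^k : k\ge0\}=\{4,6,8,12,16,24,\ldots\}$$
and define pairwise disjoint intervals by
$$I_4=[0,4],\quad I_6=[6,5+\sqrt7],\quad I_8=[8,10],\quad I_{12}=[12,\tfrac{41}{3}],$$
$$I_D=\big[D+1,\ D+1+\tfrac8D\big]\quad\text{for } D\in\mathcal D,\ D\ge16 .$$

\begin{theorem}\label{surface}
The support of $\mu_2$ is contained in $\bigcup_{D\in\mathcal D}I_D$, and for $k\ge0$
$$\mu_2(I_{4\cdot2^k})=\frac1{2\cdot6^k},\qquad \mu_2(I_{6\cdot2^k})=\frac1{3\cdot6^k}.$$
For all sufficiently large $D\in\mathcal D$ the set $\supp\mu_2\cap I_D$ has diameter at most $D^{-D/13}$.
\end{theorem}

Adding up the masses and the lengths of the intervals we obtain the following.

\begin{corollary}
The function $F_2$ jumps at $1-\frac12 6^{-k}$ and at $1-6^{-k-1}$ for every $k\ge0$. The jump at $\frac12$ has height at least $2$. The support of $\mu_2$ has Lebesgue measure less than $11$.
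\end{corollary}

\section{Proof of Theorem \ref{degrees}}\label{proofdegrees}

Set $m:=2^{d+1}$. For a nonempty face $\tau$ of $\Delta$ let $\deg\tau$ be its degree as a vertex of $\sd\Delta$. The proof rests on the fact that adjacent vertices of large degree never have nearly the same degree.

\begin{lemma}\label{halving}
If $\tau\subsetneq\tau'$ are nonempty faces of $\Delta$, then $\deg\tau'\le\frac12\deg\tau+m$.
\end{lemma}

\begin{proof}
Let $u(\tau)$ be the number of faces containing $\tau$, including $\tau$ itself. Then $u(\tau)-1\le\deg\tau\le u(\tau)+m-3$. Choose a vertex $v\in\tau'\setminus\tau$. As $\rho$ runs through the faces containing $\tau'$, the faces $\rho$ and $\rho\setminus\{v\}$ are all distinct and contain $\tau$. Thus $u(\tau)\ge2u(\tau')$, and the claim follows.
\end{proof}

We use the Courant--Fischer theorem in the following form. Let $L$ be the Laplacian of a graph and suppose that $\delta_i=D$. If $\langle z,Lz\rangle\le\lambda\|z\|^2$ on a subspace whose dimension is the number of vertices of degree at most $D$, then $\lambda_i\le\lambda$. If $\langle z,Lz\rangle\ge\lambda\|z\|^2$ on a subspace whose dimension is the number of vertices of degree at least $D$, then $\lambda_i\ge\lambda$.

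\begin{proof}[Proof of Theorem \ref{degrees}]
Let $L$ be the Laplacian of $\sd\Delta$ and let $D=\delta_i(\sd\Delta)$. For a real function $z$ on the nonempty faces of $\Delta$ we have
\begin{equation}\label{form}
\langle z,Lz\rangle=\sum_{\tau\subsetneq\tau'}(z_\tau-z_{\tau'})^2
=\sum_\rho(\deg\rho)\,z_\rho^2-2\sum_{\tau\subsetneq\tau'}z_\tau z_{\tau'} .
\end{equation}
If $z$ is supported on faces of degree at most $D$, then \eqref{form} is at most $2D\|z\|^2$. So $0\le\lambda_i\le2D$, which settles the case $D\le4m$. From now on let $D>4m$. In the last sum of \eqref{form} we keep only the pairs with both members in the support of $z$.

Suppose first that $z$ is supported on faces of degree at most $D$. We use
$$2|z_\tau z_{\tau'}|\le\frac{4m}{D}z_\tau^2+\frac{D}{4m}z_{\tau'}^2 .$$
A face $\rho$ is the smaller member of at most $D$ pairs, and these add at most $4m$ to the coefficient of $z_\rho^2$. It is the larger member of at most $m$ pairs, and these add at most $D/4$. If there is a pair of the second kind, then $\deg\rho\le D/2+m\le3D/4$ by Lemma \ref{halving}. Hence $\langle z,Lz\rangle\le(D+4m)\|z\|^2$ and $\lambda_i\le D+4m$.

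Suppose now that $z$ is supported on faces of degree at least $D$. This time we use
$$2|z_\tau z_{\tau'}|\le\tfrac14z_\tau^2+4z_{\tau'}^2 .$$
The pairs with larger member $\rho$ lower the coefficient of $z_\rho^2$ by at most $4m$. Those with smaller member $\rho$ lower it by at most $\frac14\deg\rho$. If there is a pair of the latter kind, then $\deg\rho\ge2D-2m\ge3D/2$ by Lemma \ref{halving}, so $\frac34\deg\rho\ge D$. Hence $\langle z,Lz\rangle\ge(D-4m)\|z\|^2$ and $\lambda_i\ge D-4m$. Since $4m=2^{d+3}$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{prooflimit}

We first determine the limiting distribution of the degrees. Barycentric subdivision acts on $f$-vectors by a triangular matrix with eigenvalues $1!,2!,\ldots,(d+1)!$; see \cite{BrentiWelker,KnillUniversality}. We refine this action by recording how each vertex arises. By Knill's theorem we may take $\Delta$ to be the $d$-simplex, so that every $\Delta^{(n)}$ is pure.

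For $n\ge1$ a face $\tau$ of $\Delta^{(n)}$ is a chain $\tau_0\subsetneq\cdots\subsetneq\tau_r$ of nonempty faces of $\Delta^{(n-1)}$. We call $\tau_r$ its \emph{parent} and $S=\{s_0<\cdots<s_r\}$, where $s_i=\dim\tau_i$, its \emph{type}. With $s_{-1}=-1$, a given face of dimension $s_r$ is the parent of exactly
$$M(S):=\frac{(s_r+1)!}{\prod_{i=0}^r(s_i-s_{i-1})!}$$
faces of type $S$. The types $\{0,\ldots,j\}$ are called \emph{stationary}. For these, $\tau$ and its parent both have dimension $j$, and $M(S)=(j+1)!$. For all other types the parent has larger dimension than $\tau$.

Start at a vertex of $\Delta^{(n)}$ and pass to parents until a face of dimension $d$ is reached. If this happens, the types met on the way form the \emph{word} of the vertex. It belongs to the set $\mathcal W$ of all sequences $w=(S_1,\ldots,S_\ell)$ of nonempty subsets of $\{0,\ldots,d\}$ with
$$|S_1|=1,\qquad |S_{i+1}|=\max S_i+1\le d\quad(1\le i<\ell),\qquad \max S_\ell=d .$$
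For $0\le j\le d-1$ let $k_j=k_j(w)$ be the number of letters of $w$ equal to $\{0,\ldots,j\}$. A word has at most $d$ nonstationary letters, and it is determined by these and by $k_0,\ldots,k_{d-1}$. Set
$$a_j:=(d-j)!,\qquad b_j:=\frac{(d+1)!}{(j+1)!},\qquad p(w):=\prod_{i=1}^\ell\frac{M(S_i)}{(d+1)!}.$$
Then
\begin{equation}\label{weight}
p(w)\asymp\prod_{j=0}^{d-1}b_j^{-k_j},
\end{equation}
and so $Z:=\sum_{w\in\mathcal W}p(w)$ is finite.

\begin{lemma}\label{frequency}
For $w\in\mathcal W$, the proportion of vertices of $\Delta^{(n)}$ with word $w$ tends to $p(w)/Z$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $w$ have length $\ell\le n$. The complex $\Delta^{(n-\ell)}$ has $(d+1)!^{\,n-\ell}$ faces of dimension $d$. So exactly $(d+1)!^{\,n}p(w)$ vertices have word $w$. A vertex without a word lies in the subdivided boundary of $\Delta$, which has $O(d!^{\,n})$ vertices. Thus $\Delta^{(n)}$ has $(Z+o(1))(d+1)!^{\,n}$ vertices.
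\end{proof}

\begin{lemma}\label{worddegree}
All vertices with word $w$ have the same degree $\delta(w)$. It depends only on $k_0,\ldots,k_{d-2}$ and on the nonstationary letters of $w$, and
$$\delta(w)\asymp\prod_{j=0}^{d-1}a_j^{k_j}.$$
\end{lemma}

\begin{proof}
For a face $\tau$ let $c(\tau)$ be the vector which lists the number of faces of each dimension containing $\tau$. Let $\varphi(\tau)$ be its entry for dimension $d$.

A chain containing $\tau=(\tau_0\subsetneq\cdots\subsetneq\tau_r)$ is obtained by inserting faces below $\tau_r$ and adding a chain above $\tau_r$. The number of ways to insert a given number of faces depends only on the type of $\tau$. The number of chains of given length above $\tau_r$ with given top element $\rho$ depends only on $\dim\rho-\dim\tau_r$. Hence $c(\tau)$ is determined by the type of $\tau$ and by $c(\tau_r)$. Since $c$ is the same for all faces of dimension $d$, the word of a vertex determines its degree.

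Counting complete flags gives
$$\varphi(\tau)=\varphi(\tau_r)\,(d-s_r)!\prod_{i=0}^r(s_i-s_{i-1})! .$$
The ratio $\varphi(\tau)/\varphi(\tau_r)$ lies between $1$ and $(d+1)!$, and it equals $a_j$ for the type $\{0,\ldots,j\}$. Therefore $\varphi(v)\asymp\prod_j a_j^{k_j}$ for a vertex $v$ with word $w$. For a face of dimension $d-1$ the vector $c$ is determined by $\varphi$. As $a_{d-1}=1$, the degree does not depend on $k_{d-1}$.

It remains to compare $\deg v$ with $\varphi(v)$. Purity gives $\deg v\le d\,\varphi(v)$. If $\rho$ is the parent of $v$, then the neighbors of $v$ are the other nonempty faces comparable to $\rho$. So $\deg v\ge\varphi(\rho)\ge\varphi(v)/(d+1)!$.
\end{proof}

By the two lemmas the degree distribution of $\Delta^{(n)}$ converges weakly to the probability measure
\begin{equation}\label{nu}
\nu_d(\{D\}):=\frac1Z\sum_{w\in\mathcal W,\ \delta(w)=D}p(w).
\end{equation}
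The next lemma shows that the letters $\{0\}$ govern its tail.

\begin{lemma}\label{dominant}
We have $a_0^{\gamma_d}=b_0$, and $a_j^{\gamma_d}<b_j$ for $1\le j\le d-1$.
\end{lemma}

\begin{proof}
The equality is the definition of $\gamma_d$. The sequence $(\gamma_d-1)\log r!-\log(r+1)$ is convex in $r$ and vanishes at $r=0$ and $r=d$. Hence $r!^{\gamma_d}\le(r+1)!$ for $0\le r\le d$. For $1\le j\le d-1$ this gives
$$a_j^{\gamma_d}\le2\cdot3\cdots(d-j+1)<(j+2)(j+3)\cdots(d+1)=b_j .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{degrees} the quantile functions of the eigenvalues and of the degrees of $\Delta^{(n)}$ differ by at most $2^{d+3}$ for $n\ge1$. They converge almost everywhere to $F_d$ and $G_d$. Both limits are left continuous, and (i) follows.

Write $\gamma=\gamma_d$ and fix $k_1,\ldots,k_{d-1}$. By Lemma \ref{worddegree}, the condition $\delta(w)\ge\Lambda$ forces $a_0^{k_0}$ to be at least a constant multiple of $\Lambda\prod_{j\ge1}a_j^{-k_j}$. Summing the geometric series $b_0^{-k_0}=a_0^{-\gamma k_0}$ over these $k_0$ and using \eqref{weight}, we obtain
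$$\nu_d([\Lambda,\infty))=O\Big(\Lambda^{-\gamma}\sum_{k_1,\ldots,k_{d-1}\ge0}\ \prod_{j=1}^{d-1}\big(a_j^\gamma/b_j\big)^{k_j}\Big).$$
The sum converges by Lemma \ref{dominant}. For the lower bound take the word consisting of $k$ letters $\{0\}$ followed by $\{d\}$. It has $\delta(w)\asymp a_0^k$ and $p(w)\asymp a_0^{-\gamma k}$. The least $k$ with $\delta(w)\ge\Lambda$ yields the lower bound in (ii).

Finally let $\Lambda\le\delta(w)\le2\Lambda$. Since $a_j\ge2$ for $j\le d-2$, Lemma \ref{worddegree} leaves $O(\log\Lambda)$ possibilities for each of $k_1,\ldots,k_{d-2}$. Once these are chosen, there are $O(1)$ possibilities for $k_0$ and for the nonstationary letters. These data determine $\delta(w)$, which proves (iii).
\end{proof}

\section{Subdivisions of surfaces}\label{surfaces}

In this section $\Delta$ is the boundary of the octahedron. When a triangulated closed surface is subdivided, edges become vertices of degree $4$, triangles become vertices of degree $6$, and the degrees of the old vertices double. So all degrees of $\Delta^{(n)}$ lie in $\mathcal D$. The complex $\Delta^{(n)}$ has $4\cdot6^n+2$ vertices, $12\cdot6^n$ edges and $8\cdot6^n$ triangles. For $k<n$ the numbers of its vertices of degree $4\cdot2^k$ and of degree $6\cdot2^k$ are therefore
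\begin{equation}\label{counts}
2\cdot6^{n-k}\qquad\text{and}\qquad\tfrac43\cdot6^{n-k}.
\end{equation}

We sharpen Theorem \ref{degrees} by eliminating the vertices of degree $4$. Such Schur complements are a standard tool for self-similar graphs; compare \cite{FukushimaShima}. The comparison with stars below goes back to the bound $\lambda_N\ge\delta_N+1$ of \cite{GroneMerris}.

\begin{proposition}\label{bands}
Let $n\ge2$. If $\delta_i(\Delta^{(n)})=D$, then $\lambda_i(\Delta^{(n)})\in I_D$.
\end{proposition}

\begin{proof}
Let $K=\Delta^{(n-1)}$ and let $L$ be the Laplacian of $\sd K$. We write $v,e,t$ for vertices, edges and triangles of $K$, and $r_v$ for the degree of $v$ in $K$. Each triangle has one vertex with $r_v=4$, one with $r_v=6$ and one with $r_v\ge8$.

For a real function $z$ on the nonempty faces of $K$, let $p_e$ be the sum of its values on the two triangles containing $e$, and let $q_e$ be the sum of its values on the two endpoints of $e$. Then $\sum_ep_eq_e=2\sum_{v\in t}z_vz_t$, the last sum being over all incident pairs. For $s:=\lambda-4>0$, completing the square in \eqref{form} gives
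\begin{equation}\label{schur}
\langle z,(L-\lambda)z\rangle=Q_\lambda(z)-s\sum_e\Big(z_e+\frac{p_e+q_e}{s}\Big)^2,
\end{equation}
where
\begin{align*}
Q_\lambda(z)={}&(2-s)\sum_tz_t^2+\sum_v(2r_v-\lambda)z_v^2\\
&+\frac1s\sum_e(p_e^2+q_e^2)-2\Big(1-\frac2s\Big)\sum_{v\in t}z_vz_t .
\end{align*}

\emph{Lower bounds.} For $D=4$ there is nothing to prove. For $\lambda=6$ the first and the last term of $Q_\lambda$ vanish, so $Q_6\ge0$. By \eqref{schur} we have $\langle z,Lz\rangle\ge6\|z\|^2$ on the subspace given by $z_e=-(p_e+q_e)/2$ for all $e$. Its dimension is the number of vertices of $\sd K$ of degree at least $6$. This settles $D=6$.

For $D\ge8$ the vertices of degree at least $D$ are pairwise nonadjacent in $\sd K$. The functions supported on them show that $\lambda_i\ge D$. For $D\ge16$ no face of $K$ contains two of these vertices. They are then the centers of vertex-disjoint star subgraphs with at least $D$ leaves each. Deleting all other edges does not increase the quadratic form, and a star with $r$ leaves has the Laplace eigenvalue $r+1$. Hence $\lambda_i\ge D+1$.

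\emph{Upper bounds.} Let $z$ be supported on the vertices of $\sd K$ of degree at most $D$. For $D=4$ we have $\langle z,Lz\rangle=4\|z\|^2$. For $D\ge6$ it suffices by \eqref{schur} to show $Q_\lambda(z)\le0$ for $\lambda=\max I_D$. Note that $\sum_ep_e^2\le6\sum_tz_t^2$. For $D=6$ this gives $Q_\lambda(z)\le(2-s+6/s)\sum_tz_t^2=0$, because $s=1+\sqrt7$.

Now let $D\ge8$, so that $\lambda=D+1+8/D$ and $s\ge6$. For a triangle $t$ put $x_t=\sum_{v\in t}z_v$. Then $\sum_{e\subset t}q_e^2=x_t^2+\sum_{v\in t}z_v^2$. Distributing all terms over the triangles, we get $Q_\lambda(z)\le\sum_tQ_t$, where
$$Q_t=-\Big(s-2-\frac6s\Big)z_t^2-2\Big(1-\frac2s\Big)z_tx_t+\frac{x_t^2}{2s}-\sum_{v\in t}c_vz_v^2$$
and $c_v=\lambda/r_v-2-1/(2s)$. The maximum over $z_t$ of the first two terms is
$$\frac{(s-2)^2}{s(s^2-2s-6)}\,x_t^2\le\frac{x_t^2}{s}.$$
So $Q_t\le\frac3{2s}x_t^2-\sum_{v\in t}c_vz_v^2$. By the Cauchy--Schwarz inequality it is enough to check that the $c_v$ with $2r_v\le D$ are positive and satisfy
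\begin{equation}\label{cs}
\sum_{v\in t,\ 2r_v\le D}\frac1{c_v}\le\frac{2s}3 .
\end{equation}

For $D=8$ there is one term, with $c_v=5/12$, and $2s/3=4$. Let $D\ge12$. Since $s\ge D-3$ we have $1/(2s)\le1/(2D)+2/D^2$. Thus every $v$ occurring in \eqref{cs} satisfies $c_v\ge(3D+28)/(2D^2)$, and hence
$$\frac{2s}3-\frac1{c_v}\ge\frac23\Big(\frac{28D}{3D+28}-3\Big).$$
The right hand side is $3/2$ for $D=12$ and exceeds $19/10$ for $D\ge16$. We apply this to the vertex in \eqref{cs} with the largest $r_v$. For $D=12$ the remaining vertex has $r_v=4$ and $c_v>1$. For $D\ge16$ there remain at most a vertex with $r_v=4$ and $c_v>2$, and a vertex with $r_v=6$ and $c_v>3/4$. As $\frac12+\frac43<\frac{19}{10}$, inequality \eqref{cs} holds in all cases.
\end{proof}

For large $D$ the eigenvalues occupy only a tiny part of $I_D$, because all vertices of degree $D$ have isomorphic neighborhoods up to a large radius.

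\begin{proposition}\label{thin}
Let $D=r\cdot2^k$ with $r\in\{4,6\}$ be sufficiently large. If $\lambda,\lambda'\in I_D$ are eigenvalues of $\Delta^{(n)}$ and $\Delta^{(n')}$ respectively, where $n,n'>k$, then $|\lambda-\lambda'|\le D^{-D/13}$.
\end{proposition}

\begin{proof}
A vertex $v$ of degree $D$ in $\Delta^{(n)}$ is a vertex of degree $r$ in $\Delta^{(n-k)}$. We claim that all vertices of $\Delta^{(n)}$ at distance less than $2^k$ from $v$ lie in the open star of $v$ in $\Delta^{(n-k)}$. Let $h$ be $0$ at $v$ and $1$ at the other vertices of $\Delta^{(n-k)}$. At each subdivision replace $h$ by the function $\tau\mapsto\min_\tau h+\max_\tau h$. Its values remain integers which differ by at most $1$ on adjacent vertices. After $k$ steps it is $0$ at $v$ and $2^k$ outside the open star. This proves the claim. Consequently the ball of radius $2^k-1$ around $v$, together with the degrees of its vertices, depends only on $D$. Its vertices other than $v$ have degree at most $6\cdot2^{k-1}<D$.

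For complex $\lambda$ with $|\lambda-D|\le D/8$ define an operator $P$ by
$$(Pz)_u=\frac1{\deg u-\lambda}\sum_{u'\sim u}z_{u'}\quad\text{if }\deg u\ne D,$$
and $(Pz)_u=0$ otherwise. A degree different from $D$ is at most $3D/4$ or at least $4D/3$, so the denominator has modulus at least $\frac18\max(\deg u,D)$. The absolute row sums of $P$ are thus at most $8$, and at most $48/D$ if $\deg u\le6$. Vertices of degree greater than $6$ are pairwise nonadjacent. With $q:=384/D\le\frac12$ we get $\|P^2\|_\infty\le q$. Moreover, if $g$ is supported on the vertices of degree $D$ and $\|g\|_\infty\le1$, then $\|Pg\|_\infty\le48/D$, and so
\begin{equation}\label{decay}
\|P^jg\|_\infty\le q^{\lceil j/2\rceil}\qquad(j\ge1).
\end{equation}
Let $\mathbf 1_v$ be the indicator function of $v$. By the first paragraph the function
$$R(\lambda):=\sum_{u\sim v}\ \sum_{j=1}^{2^k-2}(P^j\mathbf 1_v)_u$$
depends only on $D$. It is holomorphic and bounded by $4qD=1536$ on the disc $|\lambda-D|\le D/8$. For large $D$, Cauchy's estimate gives $|R'|\le\frac12$ on $I_D$.

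Now let $z$ be an eigenvector for $\lambda\in I_D$ and let $g$ be its restriction to the vertices of degree $D$, extended by zero. Then $z=g+Pz$, so $z=\sum_{j\ge0}P^jg$ and $g\ne0$. We scale $z$ and choose $v$ so that $g_v=\|g\|_\infty=1$. The eigenvalue equation at $v$ reads
$$D-\lambda=\sum_{u\sim v}\sum_{j\ge1}(P^jg)_u .$$
The terms with $j\le2^k-2$ only involve the ball of radius $2^k-1$ around $v$, and they add up to $R(\lambda)$. Since $2^{k-1}\ge D/12$, it follows from \eqref{decay} that
$$|D-\lambda-R(\lambda)|\le4Dq^{D/12}.$$
The same holds for $\lambda'$. Hence $|\lambda-\lambda'|\le16Dq^{D/12}$, which is at most $D^{-D/13}$ for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
The intervals $I_D$ are closed, pairwise disjoint and locally finite. By Proposition \ref{bands} they contain all eigenvalues of $\Delta^{(n)}$ for $n\ge2$, and the number of eigenvalues in $I_D$ is the number of vertices of degree $D$. Weak convergence and \eqref{counts} give the assertions on the support and the masses. Every point of $\supp\mu_2\cap I_D$ is a limit of eigenvalues of $\Delta^{(n)}$ in $I_D$ as $n\to\infty$. So the last assertion follows from Proposition \ref{thin}.
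\end{proof}

Our results do not determine the type of $\mu_d$ on its support. In particular, we do not know whether $\mu_d$ itself has atoms for any $d\ge2$.

\end{document}
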